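\documentclass[a4paper,11pt,leqno]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tdeg}{tr.deg}

\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\ks}{K^{\mathrm{sep}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vp}{\varphi}
\newcommand{\TM}{\mathcal{T}_{M}}
\newcommand{\RR}{^{(R)}}
\newcommand{\mbm}{\mathbf{m}}
\newcommand{\mbn}{\mathbf{n}}
\newcommand{\mbx}{\mathbf{x}}
\newcommand{\mfp}{\mathfrak{p}}

\title{A short proof of Mishiba's theorem\\ on $v$-adic periods of $t$-motives}
\author{Claude}
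\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mishiba proved that the difference Galois group of the $v$-adic periods of a $t$-motive is smooth,
agrees with the Tannakian Galois group, and has dimension equal to the transcendence degree of the periods.
We give a short proof of the full theorem.
Periods and regular functions on the Tannakian group are both read as functions on the absolute Galois group,
where they generate the same algebra.
\end{abstract}

\tableofcontents

\section{Introduction}
Fix a finite field $\Fq$, a monic irreducible $v \in \Fq[t]$ of degree $d$, and a regular field extension $K/\Fq$.
By a theorem of Papanikolas \cite{Papa}, the transcendence degree of the $\infty$-adic period matrix
of a rigid analytically trivial $t$-motive is the dimension of its Tannakian Galois group.
Mishiba \cite{Mish} established the counterpart at $v$, which we now recall.

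For a field $k \supset \Fq$, write $k[t]_{v} := \varprojlim k[t]/v^{n}$ and
$k(t)_{v} := \Fq(t) \otimes_{\Fq[t]} k[t]_{v} = k[t]_{v}[1/v]$. Put
$$F := \Fq(t)_{v}, \qquad E := K(t)_{v}, \qquad L := \ks(t)_{v}.$$
Raising coefficients to the $q$-th power, with $t$ fixed, defines an endomorphism $\sigma$ of $L$.
Number the roots $\lambda_{l}$ $(l \in \mathbb{Z}/d)$ of $v$ so that $\lambda_{l+1} = \lambda_{l}^{q}$.
Then $L$ is the product of the fields $L_{l} := \ks(\!(t-\lambda_{l})\!)$.

By a \textit{$\vp$-module} we mean an $E$-vector space $N$ with a $\sigma$-semilinear endomorphism $\vp$.
Extend $\vp$ to $L \otimes_{E} N$ as $\sigma \otimes \vp$, and put $V(N) := (L \otimes_{E} N)^{\vp}$.
One calls $N$ \textit{$L$-trivial} if $\dim_{E} N < \infty$ and the multiplication map
$$\iota_{N} : L \otimes_{F} V(N) \to L \otimes_{E} N$$
is bijective.
Such modules form a neutral Tannakian category over $F$ with fiber functor $V$ (Proposition \ref{tannakian}).
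Fix an $L$-trivial $M$ of dimension $r$.
Let $\TM$ be the Tannakian subcategory that it generates, and let $\Gamma_{M} := \Aut^{\otimes}(V|_{\TM})$.

Choose an $E$-basis $\mbm$ of $M$, written as a column,
and $\Psi \in \GL_{r}(L)$ for which $\Psi^{-1}\mbm$ is an $F$-basis of $V(M)$.
The \textit{$v$-adic periods} of $M$ are the entries of $\Psi$.
Writing $\Psi_{l}$ for the component of $\Psi$ in $\GL_{r}(L_{l})$, put
$$\Sigma := E[\Psi, 1/\det\Psi] \subset L, \qquad \Lambda_{l} := E(\Psi_{l}) \subset L_{l}.$$
For an $F$-algebra $R$, let $\Gamma(R)$ be the group of those automorphisms of
$\Sigma\RR := R \otimes_{F} \Sigma$ over $E\RR := R \otimes_{F} E$ which commute with $\id \otimes \sigma$.

\begin{theo}[{\cite[Theorem 1.1]{Mish}}]\label{main}
The group functor $\Gamma$ is represented by a smooth affine group scheme of finite type over $F$,
and there is a natural isomorphism $\Gamma \to \Gamma_{M}$ of group schemes over $F$.
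For every $l \in \mathbb{Z}/d$,
$$\dim \Gamma = \tdeg_{E} \Lambda_{l}.$$
\end{theo}

The proof in \cite{Mish} adapts that of \cite{Papa} to a product of fields.
It constructs $\Gamma$ from a study of families of $\sigma$-stable ideals,
obtains smoothness from the separability of $L/E$,
and compares the representations of $\Gamma$ with $\TM$.
The group $G := \Gal(\ks/K)$ enters at the end, through the equivalence between $\vp$-modules and Galois representations,
to supply a Zariski dense set of rational points.
Another route is offered by general Picard--Vessiot theory;
see \cite{AmMa}, \cite{Andr}, \cite{Maur}, and the summary in \cite[Section 2]{Maie}.
There one has to show that $\Sigma$ is a simple difference ring,
represent $\Gamma$ by $(\Sigma \otimes_{E} \Sigma)^{\sigma}$,
compare the result with the Tannakian group, and check separability.

We use $G$ from the start, and construct no group other than $\Gamma_{M}$.
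Let $A$ be the coordinate ring of $\Gamma_{M}$.
One lemma of linear algebra yields two embeddings into the ring of all $L$-valued functions on $G$:
$$\Sigma \otimes_{E} \Sigma \ \hookrightarrow \ \Map(G, L) \ \hookleftarrow \ \Sigma \otimes_{F} A.$$
The first image is generated by the function $\tau \mapsto \tau(\Psi)$,
and the second by $\tau \mapsto \Psi^{-1}\tau(\Psi)$.
So the images are equal, and the theorem follows quickly.
We need neither the simplicity of $\Sigma$, nor the separability of $L/E$,
nor the equivalence with Galois representations,
and the argument is the same for every $d$.
Only the textbook facts of Subsection \ref{facts} are assumed.
On the other hand, the method depends on $G$:
it does not give the auxiliary results of \cite{Mish} on arbitrary $\sigma$-admissible triples.

The separate ideas have earlier sources.
Lemma \ref{descent} is Artin's shortest-relation argument, of which \cite[Lemma 4.5]{Mish} is another instance,
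and the first embedding is the usual map of Galois descent.
Proposition \ref{tannakian} follows Fontaine's formalism of admissible representations \cite{Font}.
The density of the Galois image is \cite[Proposition 5.14]{Mish};
for the underlying Tannakian principle see \cite[Proposition 3.3.3]{Stal}.
Deducing representability from a torsor identity is standard in Picard--Vessiot theory.
Orbits of a period matrix are used to compute transcendence degrees for complex local systems in \cite[Proposition 2.4]{BPT},
and to bound them from below for $p$-adic periods in \cite[Lemma 4.1]{Moha}.
Our contribution is to prove density first, directly for $\Gamma_{M}$,
and to obtain the whole theorem from the two embeddings.

Section \ref{sec_not} fixes notation.
Section \ref{sec_phi} constructs the embeddings and proves smoothness.
Section \ref{sec_frob} compares their images and computes the dimension,
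and Section \ref{sec_gamma} identifies $\Gamma$ with $\Gamma_{M}$.

\section{Notations and terminology}\label{sec_not}

\subsection{Table of symbols}
\begin{tabular}{lcp{25em}}
$G$ & := & $\Gal(\ks/K)$, acting on $L$ through the coefficients \\
$e_{l}$ & := & the idempotent of $L$ belonging to the factor $L_{l}$ \\
$A$ & := & the coordinate ring of $\Gamma_{M}$ \\
$f(g)$ & := & the image of $f \in A$ under a point $g : A \to R$ of $\Gamma_{M}$ \\
$\Map(G,R)$ & := & the $R$-algebra of all functions from $G$ to $R$
\end{tabular}

\medskip
Algebras are commutative, and maps are applied to matrices entry by entry.
On $\Sigma\RR$ we abbreviate $\id \otimes \sigma$ to $\sigma$.
The rings $L \otimes_{E} L$ and $\Sigma \otimes_{E} \Sigma$ are regarded as algebras over their first factors.

\subsection{Standard facts}\label{facts}
Let $k$ be a field.
\begin{description}
\item[(F1)] Let $\mathcal{C}$ be a rigid abelian $k$-linear tensor category with $\End(\mathbf{1}) = k$,
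and $\omega$ an exact faithful $k$-linear tensor functor from $\mathcal{C}$ to finite-dimensional $k$-vector spaces.
Then $H := \Aut^{\otimes}(\omega)$ is an affine group scheme,
and $\omega$ induces an equivalence between $\mathcal{C}$ and the finite-dimensional representations of $H$.
If an object $M$ generates $\mathcal{C}$ under sums, tensor products, duals and subquotients,
then $H \to \GL(\omega(M))$ is a closed immersion \cite[Theorem 2.11, Proposition 2.21]{DeMi}.
\item[(F2)] Every representation of an affine group scheme over $k$
is a union of finite-dimensional subrepresentations \cite[3.3]{Wate}.
\item[(F3)] An affine group scheme of finite type over $k$ is smooth
if it is reduced over an algebraic closure $\bar{k}$ \cite[11.6]{Wate}.
\item[(F4)] The Krull dimension of a finitely generated $k$-algebra is unchanged by extension of the field $k$.
For a domain, it is the transcendence degree of the fraction field over $k$.
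Both statements follow from Noether normalization.
\end{description}

\section{$\vp$-modules}\label{sec_phi}

\subsection{Descent}
An element of $k(t)_{v}$ has a unique expansion $\sum_{n \gg -\infty} a_{n} v^{n}$
with $a_{n} \in k[t]$ of degree less than $d$.
On $L$, both $\sigma$ and $G$ act through the coefficients of the $a_{n}$.
Hence they commute, and
$$L^{\sigma} = F, \qquad L^{G} = E.$$
A monic factor of $v$ in $K[t]$ has coefficients in $K \cap \overline{\Fq} = \Fq$,
so $v$ is irreducible over $K$.
Thus $E$, like $F$, is a field, and $G$ is transitive on the $\lambda_{l}$, hence on the $e_{l}$.
Also $\sigma(e_{l}) = e_{l+1}$, because $\sigma(t-\lambda_{l}) = t-\lambda_{l+1}$.
Every nonzero ideal of $L$ contains some $e_{l}$, so
\begin{equation}\label{simple}
\text{a nonzero ideal of $L$ which is stable under $\sigma$, or under $G$, contains $1$.}
\end{equation}

\begin{lemm}\label{descent}
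Let $(S,k)$ be $(\{\sigma\},F)$ or $(G,E)$.
Let $U$ be any $k$-vector space, and let $S$ act on $L \otimes_{k} U$ through $L$.
Then every $S$-stable $L$-submodule $W \subset L \otimes_{k} U$ equals $L \otimes_{k} (W \cap U)$.
\end{lemm}

\begin{proof}
Let $(u_{i})$ be a basis of a complement $U'$ of $W \cap U$ in $U$.
It suffices to show that $W \cap (L \otimes_{k} U') = 0$.
Otherwise, take a minimal finite set $J$ with $W_{J} := W \cap \bigoplus_{i \in J} L u_{i} \neq 0$, and fix $i_{0} \in J$.
The $i_{0}$-th coordinates of the elements of $W_{J}$ form an $S$-stable ideal of $L$, nonzero by minimality.
By (\ref{simple}), some $w \in W_{J}$ has $i_{0}$-th coordinate $1$.
For $s \in S$ we get $sw - w \in W_{J \smallsetminus \{i_{0}\}} = 0$.
So the coordinates of $w$ lie in $k$, and $w \in W \cap U' = 0$, a contradiction.
\end{proof}

\begin{coro}\label{inj}
$(1)$ The map $\iota_{N}$ is injective for every $\vp$-module $N$.

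$(2)$ The following homomorphism of $L$-algebras is injective:
$$j : L \otimes_{E} L \to \Map(G,L); \quad a \otimes b \mapsto (\tau \mapsto a\,\tau(b)).$$
\end{coro}

\begin{proof}
The kernel of $\iota_{N}$ is $\sigma$-stable, since $\iota_{N} \circ (\sigma \otimes \id) = \vp \circ \iota_{N}$,
and it meets $V(N)$ in $0$.
The kernel of $j$ is stable under $G$ acting on the first factor, since
$j((\eta \otimes \id)z)(\tau) = \eta(j(z)(\eta^{-1}\tau))$ for $\eta \in G$.
It meets $1 \otimes L$ in $0$, since $j(1 \otimes b)(1) = b$.
Both kernels vanish by Lemma \ref{descent}.
\end{proof}

\subsection{$L$-triviality}
This subsection only checks that $\Gamma_{M}$ is defined.
For an $L$-trivial $N$ of dimension $s$, choose an $E$-basis $\mbn$ of $N$ and an $F$-basis $\mbx_{N}$ of $V(N)$.
Write $\vp\mbn = \Phi_{N}\mbn$ and $\mbn = \Psi_{N}\mbx_{N}$, where $\Psi_{N} \in \GL_{s}(L)$.
Applying $\vp$ to the second equation gives
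\begin{equation}\label{frob}
\sigma(\Psi_{N}) = \Phi_{N}\Psi_{N}.
\end{equation}
In particular $\Phi_{N} \in \GL_{s}(E)$.
For $M$ we use the bases $\mbm$ and $\Psi^{-1}\mbm$, so that $\Psi_{M} = \Psi$, and we put $\Phi := \Phi_{M}$.

\begin{prop}\label{tannakian}
The category of $L$-trivial $\vp$-modules is closed under subquotients.
Together with $V$, it satisfies the hypotheses of {\rm (F1)} over $F$.
\end{prop}

\begin{proof}
Let $N$ be finite-dimensional.
Corollary \ref{inj}(1), read over each field $L_{l}$, shows that $\dim_{F} V(N) \leq \dim_{E} N$,
with equality exactly when $N$ is $L$-trivial.
If $N$ is $L$-trivial and $0 \to N' \to N \to N'' \to 0$ is exact, the left exactness of $V$ gives
$$\dim_{E} N = \dim_{F} V(N) \leq \dim_{F} V(N') + \dim_{F} V(N'') \leq \dim_{E} N' + \dim_{E} N''.$$
Equality must hold throughout.
Hence $N'$ and $N''$ are $L$-trivial, and $V$ is exact.
It is faithful because $V(N)$ spans $L \otimes_{E} N$.

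By Corollary \ref{inj}(1), a finite-dimensional $N$ is $L$-trivial if and only if $L \otimes_{E} N$ has a $\vp$-fixed $L$-basis,
and such a basis is then an $F$-basis of $V(N)$.
So sums and tensor products of $L$-trivial modules are $L$-trivial, and $V$ is a tensor functor.
The unit $(E,\sigma)$ has endomorphism ring $E^{\sigma} = F$.
Finally, define $\vp$ on the dual space $N^{\vee}$ by
$\vp\mbn^{\vee} = (\Phi_{N}^{-1})^{\mathrm{tr}}\mbn^{\vee}$, where $\mbn^{\vee}$ is the dual basis.
Evaluation and coevaluation commute with $\vp$,
and $\Psi_{N}^{\mathrm{tr}}\mbn^{\vee}$ is a $\vp$-fixed basis by (\ref{frob}).
This proves rigidity.
\end{proof}

\subsection{The Galois image}
The action of $G$ on $L \otimes_{E} N$ commutes with $\vp$, so it preserves $V(N)$.
It is functorial and respects tensor products, and therefore defines a homomorphism
$$\rho : G \to \Gamma_{M}(F).$$

\begin{lemm}\label{sub}
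For $N \in \TM$, every $G$-stable $F$-subspace $U \subset V(N)$ is a $\Gamma_{M}$-subrepresentation.
\end{lemm}

\begin{proof}
The submodule $W := \iota_{N}(L \otimes_{F} U)$ of $L \otimes_{E} N$ is stable under $G$ and $\vp$, and $W^{\vp} = U$.
By Lemma \ref{descent}, $W = L \otimes_{E} N'$ for the $\vp$-submodule $N' := W \cap N$.
Thus $U = V(N')$ with $N' \in \TM$.
\end{proof}

\begin{prop}\label{dense}
For every $F$-algebra $R$, the following homomorphism of $R$-algebras is injective:
$$\ev_{R} : R \otimes_{F} A \to \Map(G,R); \quad c \otimes f \mapsto (\tau \mapsto c\,f(\rho(\tau))).$$
\end{prop}

\begin{proof}
Expanding in an $F$-basis of $R$, we reduce to showing that $I := \ker \ev_{F}$ is zero.
Let $\Gamma_{M}$ act on $A$ by $(gf)(x) = f(xg)$.
Then $I$ is $G$-stable.
By (F2) and (F1), $A$ is a union of subrepresentations isomorphic to $V(N)$ for various $N \in \TM$.
Lemma \ref{sub}, applied to their intersections with $I$, shows that $I$ is a subrepresentation.
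Now let $f \in I$, and let $g = \id_{A} \in \Gamma_{M}(A)$ be the universal point.
Then $gf \in A \otimes_{F} I$, and all elements of $I$ vanish at $1 = \rho(1)$.
Hence $f = f(g) = (gf)(1) = 0$.
\end{proof}

\begin{coro}\label{smooth}
The affine group scheme $\Gamma_{M}$ is smooth and of finite type over $F$.
\end{coro}

\begin{proof}
It is of finite type by (F1).
The ring $\bar{F} \otimes_{F} A$ embeds in the reduced ring $\Map(G,\bar{F})$, so (F3) applies.
\end{proof}

\section{Frobenius equations}\label{sec_frob}
For $N \in \TM$ of dimension $s$, define $X_{N} \in \GL_{s}(A)$ by
$$g\,\mbx_{N} = X_{N}(g)^{-1}\mbx_{N} \qquad \text{for all points $g$ of $\Gamma_{M}$.}$$
Since $\mbx_{N}$ is a column of basis vectors, this convention makes $g \mapsto X_{N}(g)$ a homomorphism.
Put $X := X_{M}$. By (F1) we have $A = F[X, 1/\det X]$.

Applying $\tau \in G$ to $\mbn = \Psi_{N}\mbx_{N}$ gives $\tau(\Psi_{N}) = \Psi_{N} X_{N}(\rho(\tau))$, that is,
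\begin{equation}\label{key}
j(1 \otimes \Psi_{N}) = \ev_{L}(\Psi_{N} X_{N}).
\end{equation}
The case $N = M$ of (\ref{frob}) and (\ref{key}) shows that $\Sigma$ is stable under $\sigma$ and under $G$.

\begin{theo}\label{torsor}
There is an isomorphism of $\Sigma$-algebras
$$\beta : \Sigma \otimes_{E} \Sigma \xrightarrow{\ \sim\ } \Sigma \otimes_{F} A$$
with $\ev_{L} \circ \beta = j$. It sends $1 \otimes \Psi$ to $\Psi X$.
\end{theo}

\begin{proof}
By Corollary \ref{inj}(2) and Proposition \ref{dense}, the maps $j$ and $\ev_{L}$ embed the two sides in $\Map(G,L)$.
As a $\Sigma$-algebra, the left side is generated by the entries and the inverse determinant of $1 \otimes \Psi$.
The right side is generated by those of $X$, hence also by those of $\Psi X$, as $\Psi \in \GL_{r}(\Sigma)$.
By (\ref{key}), the two images coincide.
\end{proof}

\begin{coro}\label{dimension}
We have $\dim \Gamma_{M} = \tdeg_{E} \Lambda_{l}$ for every $l$.
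\end{coro}

\begin{proof}
Base change of $\beta$ along $\Sigma \to L_{0}$ gives $L_{0} \otimes_{E} \Sigma \cong L_{0} \otimes_{F} A$.
So $\dim \Gamma_{M} = \dim \Sigma$ by (F4).
The finitely many primes $\mfp_{l} := \{ b \in \Sigma \mid b e_{l} = 0 \}$ have zero intersection,
so $\dim \Sigma = \max_{l} \dim \Sigma/\mfp_{l}$.
They are permuted transitively by $G$, so $\dim \Sigma = \dim \Sigma/\mfp_{l}$ for every $l$.
The fraction field of $\Sigma/\mfp_{l}$ is $\Lambda_{l}$, and we conclude by (F4).
\end{proof}

\section{The group $\Gamma$ and $\vp$-modules}\label{sec_gamma}

\begin{theo}\label{isom}
There is an isomorphism of group functors $\pi : \Gamma \to \Gamma_{M}$
such that $\alpha(\Psi) = \Psi X(\pi(\alpha))$ for all $F$-algebras $R$ and all $\alpha \in \Gamma(R)$.
\end{theo}

\begin{proof}
Extension of scalars and Theorem \ref{torsor} give bijections between sets of algebra homomorphisms, functorial in $R$:
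\begin{align*}
\Hom_{E\RR}(\Sigma\RR, \Sigma\RR) &= \Hom_{E}(\Sigma, \Sigma\RR) = \Hom_{\Sigma}(\Sigma \otimes_{E} \Sigma, \Sigma\RR) \\
&\cong \Hom_{\Sigma}(\Sigma \otimes_{F} A, \Sigma\RR) = \Gamma_{M}(\Sigma\RR).
\end{align*}
An endomorphism $\alpha$ corresponds to a point $g$ when, for every $b \in \Sigma$,
\begin{equation}\label{corr}
\alpha(b) \text{ is the value of } \beta(1 \otimes b) \in \Sigma \otimes_{F} A \text{ at } g.
\end{equation}
In particular $\alpha(\Psi) = \Psi X(g)$.
The ring endomorphisms $\alpha\sigma$ and $\sigma\alpha$ agree on $E\RR$,
so they are equal if and only if they agree on $\Psi$. Now
$$\alpha\sigma(\Psi) = \Phi\Psi X(g), \qquad \sigma\alpha(\Psi) = \Phi\Psi\,\sigma(X(g)),$$
and $(\Sigma\RR)^{\sigma} = R \otimes_{F} \Sigma^{\sigma} = R$.
Thus $\alpha$ commutes with $\sigma$ if and only if $X(g) \in \GL_{r}(R)$.
As $A = F[X,1/\det X]$, this means that $g \in \Gamma_{M}(R)$.

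If $\alpha, \alpha'$ correspond to $g, g' \in \Gamma_{M}(R)$,
then $\alpha\alpha'(\Psi) = \alpha(\Psi) X(g') = \Psi X(gg')$.
So the monoid of endomorphisms commuting with $\sigma$ is isomorphic to the group $\Gamma_{M}(R)$.
Its elements are therefore invertible, and it equals $\Gamma(R)$.
\end{proof}

It remains to see that $\pi$ is natural.
The following description involves no choice of bases.
It also identifies $\pi$ with the morphism $\pi_{M}$ of \cite[Subsection 5.1]{Mish}.

\begin{prop}\label{natural}
Let $N \in \TM$. Then $V(N) \subset \Sigma \otimes_{E} N$.
For $\alpha \in \Gamma(R)$, the point $\pi(\alpha)$ acts on $R \otimes_{F} V(N) \subset \Sigma\RR \otimes_{E} N$
as $\alpha \otimes \id_{N}$.
\end{prop}

\begin{proof}
By Theorem \ref{torsor}, $\ev_{L}(L \otimes_{F} A) = j(L \otimes_{E} \Sigma)$.
So (\ref{key}) and the injectivity of $j$ place the entries of $1 \otimes \Psi_{N}^{\pm 1}$ in $L \otimes_{E} \Sigma$.
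Hence $\Psi_{N}^{\pm 1}$ has entries in $\Sigma$, which proves the first claim.
Equation (\ref{key}) now reads $\beta(1 \otimes \Psi_{N}) = \Psi_{N} X_{N}$.
With $g = \pi(\alpha)$, we obtain $\alpha(\Psi_{N}) = \Psi_{N} X_{N}(g)$ from (\ref{corr}). Therefore
\[
(\alpha \otimes \id)\mbx_{N} = \alpha(\Psi_{N})^{-1}\mbn = X_{N}(g)^{-1}\mbx_{N} = g\,\mbx_{N}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{isom} and Proposition \ref{natural}, $\Gamma$ is naturally isomorphic to $\Gamma_{M}$,
and in particular representable.
Corollaries \ref{smooth} and \ref{dimension} give the remaining assertions.
\end{proof}

\end{document}
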